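\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\VRel}{\V\text{-}\mathbf{Rel}}
\newcommand{\VCat}{\V\text{-}\mathbf{Cat}}
\newcommand{\TVCat}{(\mT,\V)\text{-}\mathbf{Cat}}
\newcommand{\Alg}{(\VCat)^{\mT}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\sq}{\mathbin{;}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\XX}{\mathfrak{X}}
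\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\fA}{\mathfrak{A}}

\title{Monadicity over $(\mT,\V)$-categories for arbitrary lax extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a monad $\mT$ on $\Set$ with an arbitrary lax extension to $\V$-relations, we prove that $\mT$-algebras in $\VCat$ are monadic over $(\mT,\V)$-categories, for a Kock-Z\"oberlein monad, as soon as the forgetful functor has a left adjoint. The adjoint exists whenever the extension has a rank locally, and hence for every lax extension over a quantale. In general it need not exist, even if $m^\circ$ is pseudo-natural: for a well-powered cartesian closed $\V$, it exists for all lax extensions exactly when $\V$ is a quantale. We also characterise and strictify the representable $(\mT,\V)$-categories.

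\smallskip
\noindent\emph{Mathematics Subject Classification}: 18C15, 18C20, 18D20, 18N15.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to determine how much of the theory of representable $(\mT,\V)$-categories survives when no exactness condition is imposed on the lax extension of $\mT$.

That theory has two origins. Stably compact spaces, or equivalently ordered compact Hausdorff spaces, arise as the algebras of a Kock-Z\"oberlein (KZ) monad on topological spaces \cite{Sim82}. Hermida \cite{Her00,Her01} found the same relationship between monoidal categories and multicategories. Working in the setting of \cite{CT03}, Chikhladze, Clementino and Hofmann \cite{CCH} derived both from one statement: the 2-functor
\[
K:\Alg\longrightarrow\TVCat
\]
has a left 2-adjoint $M$, the induced 2-monad is KZ, and $K$ is 2-monadic (Theorems 5.4, 6.1 and 7.2 there). Their proofs rest on the formula $M(X,a)=(TX,Ta\,m_X^\circ)$. To define composition on this object they assume that $m^\circ$ is pseudo-natural, that is, that the 2-cells
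\[
\hat\beta_r:T^2r\,m_X^\circ\longrightarrow m_Y^\circ\,Tr
\]
are invertible. To define its algebra structure they also use an inverse of the 2-cell
\[
\kappa_{Ta,m_X^\circ}:T^2a\,(Tm_X)^\circ\longrightarrow T(Ta\,m_X^\circ),
\]
which exists in their two main examples but does not follow from their standing assumptions. Chikhladze \cite{Ch13,Ch15} carried the adjunction over to equipments, again with an invertibility hypothesis. The account for quantales in \cite[III.5]{HST14} assumes that the extension is associative, which includes both conditions.

Here we work without a formula for $M$, and obtain the following results.
\begin{enumerate}[--]
\item For every lax extension, $K$ is 2-monadic with a KZ monad if and only if its underlying functor has a left adjoint (Theorem~\ref{th:main}).
\item The left adjoint exists if $T$ has a rank on each hom-category of $\VRel$, with no condition on $\hat\beta$, on $\kappa$, or on the $\Set$-monad. This covers all lax extensions over quantales. Without a rank, it is enough that $\hat\beta$ and $\kappa$ be epimorphic, under two mild side conditions (Theorem~\ref{th:exist}).
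\item The existence of the adjoint cannot be dropped as a hypothesis. For every cartesian closed $\V$ that is not a preorder, there is a lax extension satisfying all the stated assumptions of \cite{CCH}, with $\hat\beta$ invertible, for which $K$ has no left adjoint (Theorem~\ref{th:counter}). So \cite[Theorem 5.4]{CCH} does need a further hypothesis.
\item For every lax extension, a $(\mT,\V)$-category has universal arrows if and only if it is equivalent to one in the image of $K$. When $M$ exists, these are exactly the pseudo-algebras of $KM$ (Theorem~\ref{th:rep}).
\end{enumerate}

Several of our tools come from earlier work. The description of algebras by universal arrows is due to Hermida, and Cruttwell and Shulman \cite[Section 9]{CS10} compared algebras with generalised multicategories in any virtual equipment; Proposition~\ref{prop:rec} is a strict form of that comparison. The comma objects of Proposition~\ref{prop:comma} are modelled on those of Lack \cite{La05}, and we use them to get the KZ property as is done for lax morphism classifiers in \cite{BKP89,LS12}. The strictification follows the idea of Power \cite{Po89}.

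\section{Basic assumptions}

In all that follows, \emph{$\V$ is a locally small, complete and cocomplete symmetric monoidal closed category}, with unit $I$, initial object $0$ and terminal object $\top$. Coherence isomorphisms are suppressed. A $\V$-relation $r:X\relto Y$ is a family of objects $r(x,y)$. Composition is given by $(sr)(x,z)=\sum_y r(x,y)\otimes s(y,z)$, the transpose of $r$ is $r^\circ$, and maps are regarded as $\V$-relations in the usual way.

Take $\V$-relations $r_i:X_{i-1}\relto X_i$ for $1\le i\le n$ and $s:Y\relto Y'$, and maps $f:X_0\to Y$, $g:X_n\to Y'$. A \emph{cell} $\theta:(r_1,\dots,r_n)\Rightarrow s$ \emph{over} $(f,g)$ is a family of morphisms
\[
r_1(x_0,x_1)\otimes\dots\otimes r_n(x_{n-1},x_n)\longrightarrow s(fx_0,gx_n),
\]
or equivalently a morphism $g\,r_n\cdots r_1f^\circ\to s$. For $n=0$ this is a family $\theta_x:I\to s(fx,gx)$, which can be reindexed along a map $k$ by $(\theta k)_x=\theta_{kx}$.

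Cells compose by substitution. We write composites as terms, in which each variable occurs once and stands for one input, and ``$u\in r(x,y)$'' gives the type of $u$. An equation between terms is thus an equation between cells; for $\V=\Set$ it may be read as an equation between elements. Indices that are determined by the types are often omitted.

We fix \emph{a monad $\mT=(T,e,m)$ on $\Set$ and a lax extension of it}, by which we mean the following data.
\begin{enumerate}[--]
\item For each $r:X\relto Y$ a $\V$-relation $Tr:TX\relto TY$, and for each cell $\theta$ as above a cell $T\theta:(Tr_1,\dots,Tr_n)\Rightarrow Ts$ over $(Tf,Tg)$. Identities, substitution and reindexing are preserved.
\item Cells $e=e_r:r\Rightarrow Tr$ over $(e,e)$ and $m=m_r:T^2r\Rightarrow Tr$ over $(m,m)$ that satisfy the three monad laws and are natural:
\[
e\,\theta(u_1,\dots,u_n)=T\theta(eu_1,\dots,eu_n),\qquad
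m\,T^2\theta(\UU_1,\dots,\UU_n)=T\theta(m\UU_1,\dots,m\UU_n).
\]
For $n=0$ this means $e(\theta_x)=T\theta_{ex}$ and $m(T^2\theta_\XX)=T\theta_{m\XX}$.
\end{enumerate}

In the language of \cite{CS10}, this is a monad on the virtual double category of $\V$-matrices. The data of \cite[Section 2]{CCH} provide such a structure: view $\theta$ as a 2-cell $g\,r_n\cdots r_1\to sf$, send it to $\kappa_{s,f}^{-1}\cdot T\theta\cdot\kappa$, and take $e_r=\alpha_r$ and $m_r=\beta_r$. We call the extensions that arise in this way \emph{flat}. Flatness will not be assumed, although all our counterexamples are flat.

In this notation, $\hat\beta_r$ has the components $\sum_{m\XX=\xx}T^2r(\XX,\YY)\to Tr(\xx,m\YY)$ induced by $m_r$. The morphism $\kappa_{s,f^\circ}:Ts\,(Tf)^\circ\to T(sf^\circ)$ is the $T$-image of the coprojection cell $s\Rightarrow sf^\circ$ over $(f,1)$.

\section{$(\mT,\V)$-categories}

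A \emph{$(\mT,\V)$-category} is a set $X$ with a $\V$-relation $a:TX\relto X$ and cells $\iota:()\Rightarrow a$ over $(e,1)$ and $\mu:(Ta,a)\Rightarrow a$ over $(m,1)$. With $U*u=\mu(U,u)$, the axioms are
\begin{equation}\tag{cat}\label{eq:cat}
e(u)*\iota=u,\qquad T\iota*u=u,\qquad T\mu(\UU,W)*u=m(\UU)*(W*u).
\end{equation}
A \emph{functor} $f:(X,a)\to(Y,b)$ is a map $f$ together with a cell $f:a\Rightarrow b$ over $(Tf,f)$ such that $f(\iota_x)=\iota_{fx}$ and $f(U*u)=Tf(U)*f(u)$.

Put $a_1(x,y)=a(ex,y)$, and let $j:a_1\Rightarrow a$ be the cell over $(e,1)$ with identity components. For $u\in a(\xx,x)$ and $v\in a_1(x,y)$ we write
\[
u\sq v=e(u)*j(v)\in a(\xx,y).
\]
We usually suppress $j$. In particular, if $\zeta$ is a nullary cell into $a_1$, then $T\zeta*w$ means $T(j\zeta)*w$. For every nullary cell $\zeta$ into $a$, naturality of $e$ gives $T\zeta_{ex}*v=\zeta_x\sq v$.

\begin{lemma}\label{lem:rules}
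The following hold in any $(\mT,\V)$-category $(X,a)$.
\begin{enumerate}[\em (1)]
\item $(U*u)\sq v=U*(u\sq v)$. In particular, $\sq$ is associative.
\item $T(\theta\sq\theta')*w=T\theta*(T(j\theta')*w)$ for composable cells $\theta$ into $a$ and $\theta'$ into $a_1$.
\item Let $r:TY\relto Y$, let $\theta,\theta':r\Rightarrow a$ be cells over $(Tf,f)$ and $(Tg,g)$, and let $\zeta_y\in a_1(fy,gy)$ be nullary. If $\theta(u)\sq\zeta=T\zeta*\theta'(u)$, then
\[
T\theta(U)*(T\zeta*w)=T\zeta*(T\theta'(U)*w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $e(U*u)=T\mu(eU,eu)$, associativity and $me=1$. For (2), use $T(\theta\sq\theta')=T\mu(Te\,T\theta,T(j\theta'))$, associativity and $m\,Te=1$. For (3), apply $T$ to the hypothesis and compose with $w$. The left side is then given by (2), and the right side is $T\mu(T^2\zeta,T\theta'U)*w=m(T^2\zeta)*(T\theta'U*w)$.
\end{proof}

Hence $(X,a_1)$ is a $\V$-category, with identities $\iota$ and composition $\sq$ written in diagrammatic order. A \emph{transformation} $\zeta:f\to g$ between functors $(X,a)\to(Y,b)$ is a nullary cell $\zeta_x\in b_1(fx,gx)$ such that
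\begin{equation}\tag{nat}\label{eq:nat}
f(u)\sq\zeta_x=T\zeta_\xx*g(u)\qquad(u\in a(\xx,x)).
\end{equation}
Transformations compose by $\sq$, and we obtain the 2-category $\TVCat$ of \cite[Section 3]{CCH}.

Applying $T$ to the structure cells of $\V$-categories makes $\mT$ a 2-monad on $\VCat$. Write $1$ for the identities of a $\V$-category $(Z,c)$, and $v\sq v'=\gamma(v,v')$ for its composition. An \emph{algebra} structure on $(Z,c)$ is an Eilenberg--Moore structure $h:TZ\to Z$ together with a cell $h:Tc\Rightarrow c$ over $(h,h)$ such that
\begin{equation}\tag{alg}\label{eq:alg}
h(T1)=1,\qquad h\,T\gamma(W,W')=hW\sq hW',\qquad h(ev)=v,\qquad h(m\WW)=h(Th\,\WW).
\end{equation}
The morphisms of $\Alg$ are the $\V$-functors commuting with $h$. Its 2-cells are the $\V$-natural transformations $\zeta$ with $\zeta_{h\zz}=h'(T\zeta_\zz)$.

The 2-functor $K$ sends an algebra to $KZ=(Z,ch)$. If $\rho:ch\Rightarrow c$ is the cell over $(h,1)$ with identity components, the structure of $KZ$ is defined by $\rho\iota=1$ and
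\begin{equation}\tag{$K$}\label{eq:K}
\rho(U*u)=h(T\rho\,U)\sq\rho u.
\end{equation}

\section{$\mT$-algebras as $(\mT,\V)$-categories}

In this section we identify algebras inside $\TVCat$ and deduce two properties of $K$ that hold for every lax extension.

\begin{definition}
A \emph{strict representation} of a $(\mT,\V)$-category $(X,a)$ consists of an Eilenberg--Moore structure $h:TX\to X$ and a nullary cell $\pi_\xx\in a(\xx,h\xx)$ such that
\begin{enumerate}[(R1)]
\item $\pi_{ex}=\iota_x$ and $T\pi_\XX*\pi_{Th\XX}=\pi_{m\XX}$;
\item each $\pi_\xx\sq-:a_1(h\xx,y)\to a(\xx,y)$ is invertible.
\end{enumerate}
A functor $g$ between strictly represented categories is \emph{strict} if $gh=h'\,Tg$ and $g\pi=\pi'\,Tg$. We denote by $\Rep$ the 2-category of strictly represented categories, strict functors and all transformations.
\end{definition}

The inverses in (R2) form a cell $\rho:a\Rightarrow a_1$ over $(h,1)$, and
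\[
u=\pi\sq\rho u,\qquad\rho(u\sq v)=\rho u\sq v,\qquad\rho j=1,\qquad\rho\pi=\iota.
\]
Strict functors commute with $\rho$. By \eqref{eq:K}, every $KZ$ is strictly represented by $h$ and $\pi_\zz=1_{h\zz}$, and then the two meanings of $\rho$ agree.

\begin{prop}\label{prop:rec}
$K$ lifts to a 2-equivalence $\Alg\simeq\Rep$.
\end{prop}

\begin{proof}
Let $X$ be in $\Rep$. Define a cell $h:Ta_1\Rightarrow a_1$ over $(h,h)$ by
\begin{equation}\tag{act}\label{eq:act}
h(W)=\rho(Tj\,W*\pi).
\end{equation}
We first prove \eqref{eq:K}. By Lemma~\ref{lem:rules}(1),
\[
Tj\,W*u=Tj\,W*(\pi\sq\rho u)=(Tj\,W*\pi)\sq\rho u=\pi\sq(hW\sq\rho u).
\]
Applying Lemma~\ref{lem:rules}(2) to the identity $u'=\pi\sq\rho u'$, and then the last equation with $W=T\rho\,U$, we get
\[
U*u=T\pi*(Tj\,T\rho\,U*u)=(T\pi*\pi)\sq\bigl(h(T\rho\,U)\sq\rho u\bigr).
\]
By (R1) this is \eqref{eq:K}. Next we check \eqref{eq:alg}, using \eqref{eq:K} in the last step of the third and fourth lines:
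\begin{align*}
h(T1)&=\rho(T\iota*\pi)=\rho\pi=1,\\
h(ev)&=\rho(e(jv)*\iota)=\rho jv=v,\\
h\,T\gamma(W,W')&=\rho\bigl(Tj\,W*(Tj\,W'*\pi)\bigr)=hW\sq hW',\\
h(m\WW)&=\rho\bigl(m(T^2j\,\WW)*(T\pi*\pi)\bigr)=\rho\bigl(T\mu(T^2j\,\WW,T\pi)*\pi\bigr)=h(Th\,\WW).
\end{align*}
So $Z=(X,a_1,h)$ is an algebra, and $\rho$ is a strict isomorphism $X\to KZ$.

For an algebra $Z$, formula \eqref{eq:act} in $KZ$ returns the given action. Hence a strict functor $g:KZ\to KZ'$ restricts to an algebra morphism $g_1:Z\to Z'$. As $g$ commutes with $\rho$, this is the unique morphism with $Kg_1=g$.

Finally, a transformation $KF\to KG$ is a family $\zeta$ with $Fv\sq\zeta_z=h'(T\zeta_\zz)\sq Gv$ for $v\in c(h\zz,z)$. Taking $v=1$ gives $\zeta_{h\zz}=h'(T\zeta_\zz)$, and what remains of the condition is $\V$-naturality. So $\zeta$ is precisely a 2-cell $F\to G$ of $\Alg$.
\end{proof}

\begin{prop}\label{prop:beck}
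$K$ reflects isomorphisms. Every pair in $\Alg$ whose image under $K$ has a split coequaliser has a coequaliser, and $K$ preserves it.
\end{prop}

\begin{proof}
We work in $\Rep$. The inverse of an invertible strict functor is strict. Now let $F,G:X''\to X'$ be strict, and let $q:X'\to X$, $s:X\to X'$, $t:X'\to X''$ be functors with
\[
qF=qG,\qquad qs=1,\qquad Ft=1,\qquad Gt=sq.
\]
Put $h=q\,h'\,Ts$ and $\pi=q\,\pi'\,Ts$. Then
\[
q\pi'=qF\pi''\,Tt=qG\pi''\,Tt=q\pi'\,Ts\,Tq=\pi\,Tq,
\]
and likewise $qh'=h\,Tq$. The maps $q$, $Tq$ and $T^2q$ are surjective, so the Eilenberg--Moore laws and (R1) pass from $X'$ to $X$.

For (R2), put $\rho=q\rho's$. Then $\pi\sq\rho u=q(\pi'\sq\rho'su)=u$. Conversely $\rho(\pi\sq v)=\rho\pi\sq v$, and $\rho\pi=\iota$ because
\[
\rho\pi\,Tq=q\rho'sq\pi'=q\rho'Gt\pi'=qG\rho''t\pi'=qF\rho''t\pi'=q\rho'\pi'=\iota.
\]
So $X$ lies in $\Rep$ and $q$ is strict. Since $Tq$ is surjective, a functor $k$ out of $X$ is strict as soon as $kq$ is. Hence $q$ is a coequaliser in $\Rep$.
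\end{proof}

\begin{prop}\label{prop:comma}
Let $(Y,b)$ and $(Y',b')$ be in $\Rep$, and let $g:Y'\to Y$ be any functor. There are an object $C$ of $\Rep$, strict functors $d:C\to Y$ and $d':C\to Y'$, and a transformation $\chi:d\to gd'$ with the following property. For every $(\mT,\V)$-category $X$, the assignment $k\mapsto(dk,d'k,\chi k)$ is a bijection from functors $X\to C$ to triples $(f,f',\zeta:f\to gf')$.
\end{prop}

\begin{proof}
Let $C$ be the set of triples $z=(dz,d'z,\chi_z)$ with $\chi_z:I\to b_1(dz,gd'z)$. Let $c(\zz,z)$ be the pullback of
\[
b(Td\,\zz,dz)\xrightarrow{\ -\sq\chi_z\ }b(Td\,\zz,gd'z)\xleftarrow{\ T\chi_\zz*g(-)\ }b'(Td'\zz,d'z),
\]
and call the projection cells $d$ and $d'$. We define identities and composition componentwise. The pair $(\iota,\iota)$ lies in the pullback. So does the composite, because by Lemma~\ref{lem:rules}(1) and (3)
\[
(Td\,U*du)\sq\chi=Td\,U*(T\chi*gd'u)=T\chi*g(Td'U*d'u).
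\]
The axioms \eqref{eq:cat} hold since $d$ and $d'$ are jointly monic. The universal property is immediate from \eqref{eq:nat}.

It remains to represent $C$. Let $\zz\in TC$. By (R2) for $Y$, there is exactly one $z\in C$ with $dz=h\,Td\,\zz$, $d'z=h'\,Td'\zz$ and
\[
\pi_{Td\zz}\sq\chi_z=T\chi_\zz*g(\pi'_{Td'\zz}).
\]
This equation says that $(\pi,\pi')$ lies in $c(\zz,z)$. Put $h^C\zz=z$ and $\pi^C_\zz=(\pi,\pi')$.

By (R1) for $Y$ and $Y'$, both $\iota_z\in c(ez,z)$ and $T\pi^C*\pi^C\in c(m\XX,h^CTh^C\XX)$ have components $(\pi,\pi')$. The uniqueness of $z$ therefore gives the Eilenberg--Moore laws and (R1) for $C$.

For (R2), consider the isomorphisms $\pi\sq-$, $\pi\sq-$ and $\pi'\sq-$. They carry the cospan that defines $c_1(h^C\zz,z)$ to the one that defines $c(\zz,z)$: on the left by associativity, and on the right because
\[
\pi\sq(\chi_{h^C\zz}\sq gv')=(T\chi*g\pi')\sq gv'=T\chi*g(\pi'\sq v').
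\]
The induced isomorphism of pullbacks is $\pi^C\sq-$. By construction, $d$ and $d'$ are strict.
\end{proof}

\section{The fundamental adjunction}

Fix a $(\mT,\V)$-category $(X,a)$. Consider the pairs $(Z,f)$, where $Z=(TX,c,h)$ is an algebra whose structure on objects is $m_X$, and $f:X\to KZ$ is a functor whose object map is $e_X$. They form a category $\mathcal C_X$, whose morphisms are the identity-on-objects algebra morphisms commuting with $f$.

\begin{lemma}\label{lem:fibre}
There is a universal arrow $\eta_X:X\to KMX$ from $X$ to $K$ if and only if $\mathcal C_X$ has an initial object. In that case the initial object is such a universal arrow.
\end{lemma}

\begin{proof}
Let $f:X\to KZ$ be any functor. Restrict $Z$ along the $\Set$-algebra morphism $p=h\,Tf:TX\to Z$, putting $c'(\xx,\yy)=c(p\xx,p\yy)$. This gives an algebra $Z'$ with a fully faithful morphism $Z'\to Z$, through which $f$ factors as an object $(Z',f')$ of $\mathcal C_X$. For $(Z'',f'')$ in $\mathcal C_X$, a morphism $F:Z''\to Z$ with $KF\,f''=f$ must have object map $p$. Such morphisms therefore correspond bijectively to morphisms $(Z'',f'')\to(Z',f')$. So an initial object of $\mathcal C_X$ is a universal arrow.

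Conversely, let $\eta_X$ be universal. Any $\Set$-algebra becomes an algebra $Z$ in $\VCat$ when all its homs are taken to be $\top$, and morphisms into $Z$ or $KZ$ then reduce to their object parts. Hence the objects of $MX$ form the free $\Set$-algebra on $X$. Up to isomorphism, $(MX,\eta_X)$ thus lies in $\mathcal C_X$, where it is initial.
\end{proof}

Explicitly, an object of $\mathcal C_X$ is an object $c$ of $\mathcal A=\VRel(TX,TX)$ with cells $1$, $\gamma$, $h$ and a cell $f:a\Rightarrow c$ over $(1,e)$. These are subject to the $\V$-category axioms, to \eqref{eq:alg}, and to
\begin{equation}\tag{gen}\label{eq:gen}
f(\iota)=1,\qquad f(U*u)=h(Tf\,U)\sq fu.
\end{equation}
The four cells amount to an algebra structure for the endofunctor
\[
Fc=1_{TX}+cc+m_X\,Tc\,m_X^\circ+e_X\,a
\]
of $\mathcal A$. Each axiom equates two cells into $c$ whose inputs are among $c$, $Tc$, $T^2c$, $a$ and $Ta$. So the axioms together equate two morphisms $Gc\rightrightarrows c$, which are natural in the $F$-algebra $c$. Here $Gc$ is a finite sum of composites of $c$, $Tc$, $T^2c$ and constant $\V$-relations.

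We say that the lax extension \emph{has a rank locally} if, for every set $Y$, the functor $T:\VRel(Y,Y)\to\VRel(TY,TY)$ preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$, which may depend on $Y$.

\begin{theorem}\label{th:exist}
$K$ has a left adjoint in each of the following cases.
\begin{enumerate}[\em (1)]
\item The lax extension has a rank locally.
\item $\V$ is co-well-powered, $T$ preserves epimorphisms in the hom-categories of $\VRel$, and $\hat\beta_a$ and $\kappa_{Ta,m_X^\circ}$ are epimorphisms for every $(\mT,\V)$-category $(X,a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that each $\mathcal C_X$ has an initial object.

(1) Choose a $\lambda$ that works for $Y=TX$ and $Y=T^2X$. Composition of $\V$-relations is cocontinuous in each variable, so $F$ and $G$ preserve $\lambda$-filtered colimits. We use the following result of Kelly \cite{Ke80}: if an endofunctor $F$ of a cocomplete category preserves $\lambda$-filtered colimits, then the category of $F$-algebras is cocomplete, and its forgetful functor has a left adjoint $\Phi$ and preserves $\lambda$-filtered colimits.

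As in \cite{FH09}, we impose the equations along a chain of $F$-algebras. Let $c_0$ be the initial one, let $c_{\alpha+1}$ be the coequaliser of $\Phi Gc_\alpha\rightrightarrows c_\alpha$, and take colimits at limit ordinals. The two morphisms $Gc_\lambda\rightrightarrows c_\lambda$ agree on each $Gc_\alpha$ with $\alpha<\lambda$, and $Gc_\lambda$ is the colimit of these. So $c_\lambda$ lies in $\mathcal C_X$. By induction, every object of $\mathcal C_X$ receives exactly one morphism from each $c_\alpha$. Hence $c_\lambda$ is initial.

(2) The category $\mathcal C_X$ is locally small and complete, with limits formed in $\mathcal A$, so it suffices to find a solution set. Let $c$ be in $\mathcal C_X$, and put $\bar f=h\,Tf:Ta\Rightarrow c$, a cell over $(m,1)$. From \eqref{eq:alg}, \eqref{eq:gen} and the $T$-image of \eqref{eq:gen} we get
\[
fu=\bar f(eu),\qquad 1=\bar f(T\iota),\qquad h(T\bar f\,\UU)=\bar f(m\UU),\qquad
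\bar f(m\UU)\sq\bar f(W)=\bar f\,T\mu(\UU,W).
\]
Put $\hat a=Ta\,m_X^\circ$, and factor $\bar f:\hat a\to c$ as an epimorphism $\hat a\to c'$ followed by a strong monomorphism $c'\to c$. By the first two equations, $f$ and $1$ factor through $c'$. Our hypotheses make the composites
\[
T^2a\,(Tm_X)^\circ\xrightarrow{\ \kappa\ }T\hat a\to Tc'
\qquad\text{and}\qquad
Ta\,T^2a\,m_{TX}^\circ m_X^\circ\xrightarrow{\ \hat\beta\ }\hat a\hat a\to c'c'
\]
epimorphic. By the last two equations and diagonal fill-in, $h$ and $\gamma$ restrict to $c'$. So $c'$ is an object of $\mathcal C_X$ that maps to $c$. Up to isomorphism, the objects of $\mathcal C_X$ carried by a quotient of $\hat a$ form a set, and this is the required solution set.
\end{proof}

\section{The induced monad on $\TVCat$}

\emph{In the next lemma we assume that the underlying functor of $K$ has a left adjoint $M$.} We write $S=KM$ and choose $M$ as in Lemma~\ref{lem:fibre}. Thus $SX$ has object set $TX$, the unit $\eta_X$ has object map $e_X$, and every functor from $X$ to an object of $\Rep$ extends uniquely along $\eta_X$ to a strict functor.

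\begin{lemma}\label{lem:ext}
Let $Y$ be in $\Rep$, and let $F,g:SX\to Y$ be functors with $F$ strict. Then $\zeta\mapsto\zeta\eta_X$ is a bijection from transformations $F\to g$ to transformations $F\eta_X\to g\eta_X$.
\end{lemma}

\begin{proof}
For $\xx\in TX$, the target of $\pi_{Te\,\xx}$ in $SX$ is $\xx$. At this arrow, \eqref{eq:nat} reads
\[
F(\pi_{Te\,\xx})\sq\zeta_\xx=T(\zeta e)_\xx*g(\pi_{Te\,\xx}).
\]
Since $F$ is strict, (R2) for $Y$ shows that $\zeta$ is determined by $\zeta\eta_X$.

Now let $\zeta_0:F\eta_X\to g\eta_X$ be given, and form $C$ for $g$ as in Proposition~\ref{prop:comma}. The triple $(F\eta_X,\eta_X,\zeta_0)$ defines a functor $X\to C$, which extends to a strict functor $k:SX\to C$. By uniqueness of strict extensions, $dk=F$ and $d'k=1$. So $\chi k$ is a transformation $F\to g$, and it restricts to $\zeta_0$.
\end{proof}

\begin{theorem}\label{th:main}
For an arbitrary lax extension of $\mT$, the following assertions are equivalent.
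\begin{enumerate}[\em (i)]
\item The underlying functor of $K$ has a left adjoint.
\item $K$ has a left 2-adjoint, the induced 2-monad $\mS$ on $\TVCat$ is KZ, and the comparison $\Alg\to(\TVCat)^{\mS}$ is a 2-equivalence.
\end{enumerate}
In particular, {\em (ii)} holds in both cases of Theorem~\ref{th:exist}.
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{lem:ext} with $g$ strict, and by Proposition~\ref{prop:rec}, the functor $\Alg(MX,Z)\to\TVCat(X,KZ)$ induced by $\eta_X$ is an isomorphism. So $M$ extends to a left 2-adjoint. Let $n:S^2\to S$ be the multiplication of $\mS$.

By \cite[Theorem 6.2]{KL97}, $\mS$ is KZ if there is a modification $\delta:S\eta\to\eta S$ with $\delta\eta=1$ and $n\delta=1$. The functor $S\eta_X$ is strict, and $S\eta_X\,\eta_X=\eta_{SX}\,\eta_X$. So Lemma~\ref{lem:ext} gives a unique $\delta_X:S\eta_X\to\eta_{SX}$ with $\delta_X\eta_X=1$.

The transformation $n_X\delta_X:1\to1$ restricts along $\eta_X$ to an identity, so it is an identity by the same lemma. For $f:X\to Y$, the transformations $S^2f\,\delta_X$ and $\delta_Y\,Sf$ are parallel, have a strict domain, and restrict along $\eta_X$ to identities. Hence they are equal, and $\delta$ is a modification.

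By Proposition~\ref{prop:beck} and Beck's theorem, the comparison is an equivalence of the underlying categories. It is bijective on 2-cells between given morphisms, because $K$ is so by Proposition~\ref{prop:rec}. This proves (ii). The converse is trivial.
\end{proof}

\section{Representable $(\mT,\V)$-categories}

When $M$ exists, we follow \cite{Her00,CCH} in calling the pseudo-algebras of $\mS$ \emph{representable}. For multicategories, condition (i) below asks for strong universal arrows in the sense of Hermida.

\begin{theorem}\label{th:rep}
For an arbitrary lax extension and a $(\mT,\V)$-category $(X,a)$, the following assertions are equivalent.
\begin{enumerate}[\em (i)]
\item There are a map $h:TX\to X$ and a nullary cell $\pi_\xx\in a(\xx,h\xx)$ such that
\[
T\pi_\XX*-:a(Th\,\XX,y)\to a(m\XX,y)
\]
is invertible for all $\XX\in T^2X$ and $y\in X$.
\item $X$ is equivalent in $\TVCat$ to $KZ$ for some algebra $Z$.
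\item For some algebra $Z$, some functor $X\to KZ$ has a left adjoint with invertible counit.
\end{enumerate}
If $K$ has a left adjoint, they hold if and only if $X$ is representable.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $X'$ be the restriction of $X$ along $h$. It has object set $TX$ and homs $a'(\XX,\yy)=a(Th\,\XX,h\yy)$, and its structure is the one that makes the identities into a functor $H:X'\to X$. We claim that $X'$ is strictly represented by $m_X$ and the cell $\varpi_\XX\in a(Th\,\XX,hm\XX)$ defined by
\[
T\pi_\XX*\varpi_\XX=\pi_{m\XX}.
\]
Clearly $\varpi_{e\xx}=\iota$. For $\fA\in T^3X$, associativity gives
\[
T\pi_{m\fA}*(T\varpi_\fA*\varpi_{Tm\fA})=T\mu(T^2\pi_\fA,T\varpi_\fA)*\varpi_{Tm\fA}
=T\pi_{Tm\fA}*\varpi_{Tm\fA}=\pi_{mm\fA},
\]
which proves (R1). The morphism $\pi_\xx\sq-=T\pi_{e\xx}*-$ is invertible, and $T\pi_\XX*(\varpi_\XX\sq v)=\pi_{m\XX}\sq v$. This proves (R2). By Proposition~\ref{prop:rec}, $X'\cong KZ$ for an algebra $Z$.

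Put $\zeta_x=\pi_{ex}\in a_1(x,hex)$. Since $\zeta_x\sq-$ is invertible, $\zeta_x$ is an isomorphism in $(X,a_1)$. By Lemma~\ref{lem:rules}(2), $T\zeta*-$ is then invertible as well. Define $E:X\to X'$ to be $e_X$ on objects, and on homs by
\[
T\zeta*HE(u)=u\sq\zeta.
\]
Then $E$ preserves identities. It preserves composition because, by Lemma~\ref{lem:rules}(3) and (1),
\[
T\zeta*\bigl(T(HE)U*HEu\bigr)=U*(T\zeta*HEu)=(U*u)\sq\zeta.
\]
So $\zeta$ is an invertible transformation $1\to HE$. As $H$ has identity components, $\zeta H:H\to HEH$ lifts to an isomorphism $1\cong EH$. Hence $X\simeq X'$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $G:X\to KZ$ have a left adjoint $L$, with unit $\nu$ and invertible counit $\varepsilon$. Write $b$ for the structure of $KZ$ and $h^Z$ for the action of $Z$. As in \cite[Proposition 3.2]{CCH}, the morphism
\[
\Psi:a(TL\,\zz,x)\to b(\zz,Gx),\qquad\Psi(u)=T\nu*Gu,
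\]
has inverse $w\mapsto Lw\sq\varepsilon$. Indeed, by \eqref{eq:nat}, Lemma~\ref{lem:rules} and the triangle identities,
\[
L\Psi(u)\sq\varepsilon=T(L\nu)*(T(\varepsilon L)*u)=u,\qquad
\Psi(Lw\sq\varepsilon)=w\sq\nu G\sq G\varepsilon=w.
\]
Moreover $\Psi^{-1}(Gu)=T\varepsilon*u$, so $G$ is invertible on homs. Put $p=h^Z\,TG:TX\to Z$ and $h=Lp$, and define $\pi$ by $\rho G(\pi_\xx)=\nu_{p\xx}$. For $u\in a(Th\,\XX,x)$, two applications of \eqref{eq:K} give
\[
\rho G(T\pi_\XX*u)=h^Z(T\nu_{Tp\XX})\sq\rho Gu=\rho\Psi(u).
\]
Since $\rho$, $G$ and $\Psi$ are invertible, so is $T\pi_\XX*-$.

Finally, suppose that $M$ exists. Each $KZ$ is an $\mS$-algebra, and pseudo-algebra structures transport along equivalences, so (ii) implies that $X$ is representable. Conversely, $\mS$ is KZ, so a pseudo-algebra structure on $X$ is left adjoint to $\eta_X$ with invertible counit \cite{Ko95}. This gives (iii).
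\end{proof}

We describe two families of examples.

\subsection*{Quantales}
If $\V$ is a quantale, then $\VRel(Y,Y)$ is a small complete lattice. When $\lambda$ exceeds its cardinality, every $\lambda$-filtered diagram in it has a greatest value. So every lax extension has a rank locally, and $K$ is always KZ-monadic. The structure of $MX$ is the least $\V$-category structure $c\ge e_Xa$ on $TX$ for which $m_X$ is a $\V$-functor.

\subsection*{Commutative monads acting on homs}
Let $\V=\Set$, and let $P$ be a commutative monad with $P\emptyset=\emptyset$ and $P1=1$. Then $Tr(x,y)=P(r(x,y))$ is a flat extension of the identity monad, and its algebras are the categories enriched in $P$-algebras. Here $\hat\beta$ is the multiplication of $P$, so it is invertible only when $P$ is idempotent. The finite distribution monad $D$ falls under case (1) of Theorem~\ref{th:exist}. The non-empty powerset monad has no rank, but falls under case (2).

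Similarly, the free-monoid monad has the extension that assigns $D(\prod_i r(x_i,y_i))$ to lists of equal length and $\emptyset$ to all others. Case (1) shows that strict monoidal categories enriched in convex sets are KZ-monadic over the corresponding multicategories.

\section{Lax extensions without a fundamental adjunction}

We now show that condition (i) of Theorem~\ref{th:main} can fail. As with the failure of cocompleteness for categories of algebras \cite{Ad77}, the cause is a functor with too few free algebras.

Call a lax monoidal endofunctor $P$ of $\V$ \emph{normal} if $P0$ is initial and the unit $I\to PI$ is invertible; we then identify $P0$ with $0$ and $PI$ with $I$. Fix normal lax monoidal functors $Q$ and $\Sigma$, and a monoidal natural transformation $\epsilon:Q\to\Id$.

Let $\Lambda$ be the monoid generated by $t$ and $s$ subject to $ts=s=st$. Its elements are $t^n$ for $n\ge0$ and $s^n$ for $n\ge1$. Put $P_{t^n}=Q^n$ and $P_{s^n}=\Sigma^n$. Define
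\[
\beta_{w,w'}:P_wP_{w'}\to P_{ww'}
\]
to be the identity if $w$ and $w'$ are powers of the same generator, and otherwise to delete every factor $Q$ by means of $\epsilon$. These transformations are monoidal and unital. They are associative, since both composites $P_wP_{w'}P_{w''}\to P_{ww'w''}$ are identities or both delete every factor $Q$. Hence the monad $TX=\Lambda\times X$ has the lax extension
\[
Tr\bigl((w,x),(w',y)\bigr)=\begin{cases}P_w(r(x,y))&\text{if }w=w',\\0&\text{otherwise.}\end{cases}
\]
Its action on cells, and its 2-cells $\kappa$, come from the monoidal structures of the $P_w$. The cell $e_r$ has identity components, and $m_r$ is given by the $\beta_{w,w'}$. By normality, $T$ extends the $\Set$-functor and the extension is flat; also $T(r^\circ)=(Tr)^\circ$. The components of $\hat\beta_r$ are components of the $\beta_{w,w'}$ or the identity of $0$.

For a $\V$-category $Z$, write $PZ$ for its change of base along $P$, so that $TZ=\sum_wP_wZ$. An algebra structure on $Z$ is a family of $\V$-functors $h_w:P_wZ\to Z$ with $h_1=1$ and $h_w\,P_wh_{w'}=h_{ww'}\,\beta_{w,w'}$. By induction and the naturality of $\epsilon$, this amounts to two $\V$-functors $\tau=h_t:QZ\to Z$ and $\sigma=h_s:\Sigma Z\to Z$ with
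\begin{equation}\tag{$\Lambda$}\label{eq:L}
\tau\;Q\sigma=\sigma\;\epsilon_{\Sigma Z},\qquad\sigma\;\Sigma\tau=\sigma\;\Sigma\epsilon_Z.
\end{equation}

A \emph{marked $Q$-algebra} is an object $H$ of $\V$ with morphisms $\tau:QH\to H$ and $g_n:I\to H$, for $n\ge0$, such that $\tau\,Qg_n=g_n$. Morphisms of marked algebras preserve $\tau$ and the $g_n$.

\begin{lemma}\label{lem:marked}
If $K$ has a left adjoint for this extension, then some marked $Q$-algebra $H_0$ admits a morphism to every marked $Q$-algebra.
\end{lemma}

\begin{proof}
Let $X=\{x,y\}$, with
\[
a((1,x),x)=a((1,y),y)=a((t^n,x),y)=I\qquad(n\ge0),
\]
and all other values of $a$ equal to $0$. The only composites to be defined involve an identity, so $X$ is a $(\mT,\V)$-category.

Write $MX=(Z_0,c_0,\tau_0,\sigma_0)$, and denote the images of $x$ and $y$ in $Z_0$ by the same letters. The unit $\eta_X$ provides morphisms $f_n:I\to c_0(t^nx,y)$. Put $H_0=c_0(sx,sy)$. Since $ts=s$, the functor $\tau_0$ gives a morphism $QH_0\to H_0$. Since $st^n=s$, we have morphisms $g_n^0=\sigma_0\,\Sigma f_n:I\to H_0$. By \eqref{eq:L}, $H_0$ is a marked $Q$-algebra.

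Given a marked $Q$-algebra $H$, let $Z$ be the $\V$-category with objects $x_i$ and $y_i$, for $i\in\mathbb N\cup\{\infty\}$, and one further object $\bullet$. Its homs are
\[
c(x_i,y_k)=I\ \ (k\le i<\infty),\qquad c(x_\infty,y_\infty)=H,\qquad c(z,z)=I\ \ (z\ne\bullet),\qquad c(\bullet,\bullet)=\top,
\]
and $0$ otherwise. Composition is forced. We define $\tau$ and $\sigma$ on $Z$ as follows.
\begin{enumerate}[--]
\item The functor $\tau$ raises finite indices by one and fixes $x_\infty$, $y_\infty$ and $\bullet$. It is the given $\tau$ on $c(x_\infty,y_\infty)$, and the identity on the homs defined to be $I$.
\item The functor $\sigma$ replaces finite indices by $\infty$, and sends $x_\infty$, $y_\infty$ and $\bullet$ to $\bullet$. For finite indices, it is $g_{i-k}$ on $c(x_i,y_k)$ and the identity on $c(z,z)$.
\end{enumerate}
All remaining components have domain $0$ or codomain $\top$. The unit laws of $Q$ and $\Sigma$ show that $\tau$ and $\sigma$ are $\V$-functors. The conditions \eqref{eq:L} hold on objects, and on homs they are non-trivial only at $c(x_i,y_k)$. There they say that $\tau\,Qg_{i-k}=g_{i-k}$ and $g_{(i+1)-(k+1)}=g_{i-k}$. So $Z$ is an algebra.

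There is a functor $X\to KZ$ that sends $x$ to $x_0$ and $y$ to $y_0$, and is the identity on each hom $I$. It extends to an algebra morphism $MX\to Z$, whose component at $(sx,sy)$ is a morphism $H_0\to H$ of marked algebras.
\end{proof}

Recall that a category is \emph{thin} if any two parallel morphisms in it are equal.

\begin{theorem}\label{th:counter}
In each of the following cases, the monad $\Lambda\times-$ has a flat lax extension for which $K$ has no left adjoint.
\begin{enumerate}[\em (1)]
\item $\V$ is not thin and $I$ has no endomorphism other than the identity. Here the extension can be chosen with every $\hat\beta_r$ invertible.
\item $\V$ is the category of modules over a non-zero commutative ring $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we construct, for each uncountable cardinal $\theta$, a marked $Q$-algebra $H$ such that a morphism $H_0\to H$ forces $\V(I,H_0)$ to have at least $\theta$ elements. The result then follows from Lemma~\ref{lem:marked}.

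(1) Put $RA=\V(I,A)$. If there were a morphism $I\to0$, then $I$ would be initial, and so would every object. Hence $R0=\emptyset$. Define
\[
QA=\sum_{\emptyset\ne U\subseteq RA}A,\qquad
\Sigma A=\begin{cases}I&\text{if }RA\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\]
For $f:A\to B$, the morphism $Qf$ sends the summand $U$ to the summand $fU$ by $f$. The monoidal structure of $Q$ sends the pair of summands $U,U'$ to the summand $\{u\otimes u'\mid u\in U,\ u'\in U'\}$. The structure of $\Sigma$ is forced, because there is at most one morphism between any two of $0$ and $I$. Both functors are normal, and the codiagonal $\epsilon:Q\to\Id$ is monoidal.

The morphism $\epsilon_{\Sigma A}$ is invertible since $\Sigma A$ is $0$ or $I$. So is $\Sigma\epsilon_A$, since $RQA$ is empty exactly when $RA$ is. Hence all $\beta_{w,w'}$ and all $\hat\beta_r$ are invertible.

Let $H=\sum_{\alpha<\theta}I$, with coprojections $i_\alpha$ and codiagonal $\nabla:H\to I$. As $\V$ is closed and not thin, some internal hom receives two different morphisms from $I$, so the $i_\alpha$ are distinct. Put $g_n=i_n$ and $U_\alpha=\{i_{\alpha'}\mid\alpha'<\alpha\}$. Let $\tau:QH\to H$ be $i_\alpha\nabla$ on the summand $U_\alpha$ for $\omega\le\alpha<\theta$, and the identity on all other summands. This is a marked algebra, because $Qg_n$ lands in the summand $\{i_n\}$.

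Let $\phi:H_0\to H$ be a morphism. We show by induction that every $i_\alpha$ lies in $\phi(RH_0)$. For finite $\alpha$ this is clear. For infinite $\alpha$, the inductive hypothesis gives a set $U\subseteq RH_0$ with $\phi U=U_\alpha$. Let $w:I\to QH_0$ be $g_0^0$ followed by the coprojection of the summand $U$. Then
\[
\phi\,\tau_0\,w=\tau\,Q\phi\,w=i_\alpha\nabla i_0=i_\alpha.
\]

(2) Let $\mathbb F$ be a residue field of $k$, and put
\[
NA=(A\otimes\mathbb F)^{**}/(A\otimes\mathbb F),
\]
with duals taken over $\mathbb F$. This is a $k$-linear functor with $Nk=0$. Let $\Sigma=\Id$ and $QA=A\oplus NA$, with $\epsilon$ the projection and with monoidal structure
\[
(u,\xi)\otimes(u',\xi')\longmapsto\bigl(u\otimes u',\ N(-\otimes u')\xi+N(u\otimes-)\xi'\bigr).
\]
Let $H$ be the $\mathbb F$-vector space with basis $(i_\alpha)_{\alpha<\theta}$, let $H_{<\alpha}$ be spanned by the $i_{\alpha'}$ with $\alpha'<\alpha$, and put $g_n(1)=i_n$.

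For each infinite limit ordinal $\alpha<\theta$, choose a functional on $H_{<\alpha}^*=\mathbb F^\alpha$ that vanishes on the functions of bounded support and sends the constant function $1$ to $1$. Let $\xi_\alpha$ be its image in $NH$. The $\xi_\alpha$ are linearly independent. Indeed, given a relation modulo $H$ whose largest index is $\alpha$, evaluation at the indicator function of a sufficiently late final segment of $\alpha$ shows that the coefficient of $\xi_\alpha$ is zero. So there is a linear map $\tau:H\oplus NH\to H$ with
\[
\tau(i_n)=i_n\ \ (n<\omega),\qquad\tau(i_\alpha)=i_{\alpha+1}\ \ (\alpha\ge\omega),\qquad\tau(\xi_\alpha)=i_\alpha,
\]
and it makes $H$ a marked algebra.

Let $\phi:H_0\to H$ be a morphism. Again every $i_\alpha$ lies in the image of $\phi$, by induction. The finite and successor cases are clear. At a limit $\alpha$, the inclusion $H_{<\alpha}\to H$ factors through $\phi\otimes\mathbb F$. So $\xi_\alpha$ lies in the image of $N\phi$, and $i_\alpha=\tau(\xi_\alpha)$ lies in the image of $\phi$.
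\end{proof}

A thin well-powered $\V$ is essentially small, since all its objects are subobjects of $\top$. Theorems~\ref{th:exist}, \ref{th:main} and \ref{th:counter} therefore combine as follows.

\begin{corollary}
Let $\V$ be well-powered, and suppose that $I$ has only the identity endomorphism, as happens when $\V$ is cartesian closed. The following assertions are equivalent.
\begin{enumerate}[\em (i)]
\item $K$ is 2-monadic with a KZ monad for every monad and every lax extension.
\item $K$ has a left adjoint for every monad and every flat lax extension with $\hat\beta$ invertible.
\item $\V$ is equivalent to a quantale.
\end{enumerate}
\end{corollary}

For $\V=\Set$, the extension in Theorem~\ref{th:counter}(1) meets all the standing assumptions of \cite{CCH}, as well as the conditions of Theorem~\ref{th:exist}(2) other than the one on $\kappa$. So that condition cannot be omitted from either result. We do not know whether Theorem~\ref{th:counter} extends to every $\V$ that is not thin.

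\end{document}
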